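\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\avg}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\title{A Short Proof of the Connectivity Threshold\\ for Random Annulus Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on a circle of circumference one, and join
two of them when their distance lies between $\frac{b\log n}{n}$ and
$\frac{a\log n}{n}$. Galhotra, Mazumdar, Pal and Saha proved that, with high
probability, this \emph{vertex-random graph} is connected if $a>1$ and
$a-b>1/2$, and disconnected if $a<1$ or $a-b<1/2$. We give a short,
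self-contained proof of their theorem. For the hard direction, connectivity, we
choose one extremal vertex, measure the empty arcs around it, and take a union
bound. This uses no discretization and no variance estimate, and it bounds the
probability of disconnection explicitly for finite $n$.

As a supplement, a separate argument finds the threshold for \emph{random
annulus graphs} on spheres of any fixed dimension $t\ge2$. There it coincides
with the threshold for isolated vertices.
\end{abstract}

\section{Introduction}

In a random geometric graph \cite{gilbert,penrosebook}, the vertices are random
points and the edges join pairs that are close. On a circle its connectivity is
easy to decide: each vertex is adjacent to the next one unless the gap between
them exceeds the connection radius. This reasoning breaks down when short edges
are forbidden, because a vertex is then typically \emph{not} adjacent to the
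next one.

\paragraph{Vertex-Random Graphs.}
In the graph ${\rm VRG}(n,[r_1,r_2])$, two points of the circle are adjacent
when their distance lies in $[r_1,r_2]$. Galhotra, Mazumdar, Pal and Saha
\cite{gmps} found its connectivity threshold (Theorem~\ref{thm:main} below) and
applied it to community recovery in the geometric block model; see also
\cite{gmpsjmlr}. With $r_1=\frac{b\log n}{n}$ and $r_2=\frac{a\log n}{n}$, the
condition $a>1$ excludes gaps that no edge can cross, and the condition
$a-b>1/2$ excludes isolated vertices. The same two obstructions are studied for
soft geometric graphs in \cite{wdg}. The difficulty is to show that there is no
other.

The proof in \cite{gmps}, which is the only one we know of, has three stages.
The first shows that every component winds around the circle. It cuts four
intervals near each vertex into $L$ patches each, with $L\to\infty$, takes a
union bound over all collections of $2L-1$ patches, and analyzes which patches
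are occupied. The second uses a variance computation to find a path through
$2\lceil b/(a-b)\rceil+2$ narrow prescribed windows. The third checks that every
winding component attaches to this path.

\paragraph{A Shorter Route.}
We return to consecutive vertices. Cut the circle at $0$. If the graph is
disconnected, then some vertex $x$, other than the last, has no path to any
later vertex. Let $y$ be the next vertex, and put $g=y-x$ and $w=r_2-r_1$. The
main case is $g<r_1$. The points on the left that are within connection range of
both $x$ and $y$ form an arc of length at least $w-g$, and this arc must be
empty. It shrinks as $g$ grows, but \emph{the gap between $x$ and $y$ is empty
too, and makes up the loss}. Adding the arc where the right neighbors of $x$
would lie, we find an empty set of length at least
\[
(w-g)+g+w=2w .
\]
This is as much empty space as an isolated vertex needs, and it explains the
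condition $2(a-b)>1$. If $x$ is just before the cut we lose the third arc, but
very few vertices lie there.

The idea that a vertex can advance to the right by first stepping to the left is
from \cite{gmps}. What is new is to aim at the very next vertex, which removes
the patches, and to choose $x$ extremally, which removes the second and third
stages altogether. For the easy direction we use the standard second moment
argument, as \cite{gmps} does, in a form that treats both obstructions at once.

\paragraph{Higher Dimensions: Random Annulus Graphs.}
On the sphere $S^t$, the paper \cite{gmps} locates the threshold for isolated
vertices, and uses VC dimension to prove connectivity under a considerably
stronger condition. We show that for $t\ge2$ the two thresholds agree. For
$r_1=0$ this is known in much finer form; see \cite{penrosebook} for the torus
and \cite{hu} for the sphere. Penrose's theorem on general connection functions
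\cite{penrosesoft} explicitly leaves out the annulus. Our argument follows the
usual plan of these works, which is to exclude small components and then merge
the large ones. Its two empty half-annuli adapt a standard device with
half-balls (see, for example, \cite{hu}). Linking nearby vertices through a
common neighbor, in order to compare with an ordinary geometric graph, appears
in \cite{iyer}.

\medskip
Section~\ref{sec:results} contains the definitions and statements.
Section~\ref{sec:vrg} is the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:rag} treats higher dimensions and is not needed for that proof.

\section{Main Results}\label{sec:results}

Logarithms are natural, and $0\le b\le a$ are constants. An event holds
\emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$. We
identify vertices with their positions, which are almost surely distinct, and we
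call a region \emph{empty} if it contains no vertex.

\begin{definition}[Vertex-Random Graph]
Let $0\le r_1\le r_2\le1/2$. The vertices of ${\rm VRG}(n,[r_1,r_2])$ are $n$
independent uniform points of $[0,1)$. Distinct vertices $x,y$ are adjacent when
their circular distance $\min\{|x-y|,1-|x-y|\}$ lies in $[r_1,r_2]$.
\end{definition}

\begin{theorem}[Connectivity threshold; Theorem 1 of \cite{gmps}]\label{thm:main}
With high probability, ${\rm VRG}(n,[\frac{b\log n}{n},\frac{a\log n}{n}])$ is
connected if $a>1$ and $a-b>1/2$, and is disconnected if $a<1$ or $a-b<1/2$.
\end{theorem}

\begin{definition}[Random Annulus Graph]
Let $0\le r_1\le r_2\le2$. The vertices of ${\rm RAG}_t(n,[r_1,r_2])$ are $n$
independent uniform points of the unit sphere $S^t\subset\reals^{t+1}$. Distinct
vertices $x,y$ are adjacent when their Euclidean distance $\|x-y\|$ lies in
$[r_1,r_2]$.
\end{definition}

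Write $\psi(t)=\sqrt{\pi}\,(t+1)\Gamma(\frac{t+2}{2})/\Gamma(\frac{t+3}{2})$.
This is the area of $S^t$ divided by the volume of the unit ball of $\reals^t$.

\begin{theorem}[Connectivity threshold in higher dimensions]\label{thm:rag}
Fix $t\ge2$. With high probability,
${\rm RAG}_t(n,[b(\frac{\log n}{n})^{1/t},a(\frac{\log n}{n})^{1/t}])$ is
connected if $a^t-b^t>\psi(t)$, and has an isolated vertex if $a^t-b^t<\psi(t)$.
\end{theorem}

For comparison, Theorem 3 of \cite{gmps} gives connectivity when
$(a/2)^t-b^t\ge8(t+1)\psi(t)$ and $a>2b$.\footnote{In the arXiv version of
\cite{gmpsjmlr}, part (ii) of Theorem 6 is worded as connectivity for
$a^t-b^t>\psi(t)$. However, that theorem is titled, and restated for its proof
in Appendix B.1, as a result on isolated vertices. The connectivity theorem of
\cite{gmpsjmlr} keeps the stronger hypothesis.}

\section{Connectivity of Vertex-Random Graphs: Proof of Theorem~\ref{thm:main}}
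\label{sec:vrg}

\subsection{Sufficient condition for connectivity}

\begin{theorem}\label{thm:bound}
Let $n\ge3$, $0\le r_1\le r_2\le1/2$ and $w=r_2-r_1$. The probability that
${\rm VRG}(n,[r_1,r_2])$ is disconnected is at most
\[
n(1-r_2)^{n-1}+n^2r_1(1-2w)^{n-2}+n^2r_1r_2(1-w)^{n-2}.
\]
\end{theorem}

For $r_1=\frac{b\log n}{n}$ and $r_2=\frac{a\log n}{n}$ this bound is
\[
O\big(n^{1-a}+n^{1-2(a-b)}\log n+n^{-(a-b)}\log^2 n\big),
\]
which tends to zero when $a>1$ and $a-b>1/2$. So Theorem~\ref{thm:bound} gives
the first half of Theorem~\ref{thm:main}.

For points $x,y$ with $0<y-x<r_1$, consider the following arcs, read modulo $1$
(Figure~\ref{fig:arcs}):
\[
I=[y-r_2,\;x-r_1],\qquad J=(x,y),\qquad K=[x+r_1,\;x+r_2],
\]
where $I=\emptyset$ if $y-x>w$. They lie in this order in $(x-r_2,x+r_2]$, an
interval of length at most $1$, so they are disjoint on the circle. Since
$|I|\ge w-(y-x)$, their lengths satisfy
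\begin{equation}\label{eq:length}
|I\cup J|\ge w,\qquad |I\cup J\cup K|\ge2w .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,font=\small]
\draw[gray,->] (-5,0)--(5.7,0);
\draw[blue,line width=2.5pt] (-4.2,0)--(-3,0);
\draw[red,line width=2.5pt] (0,0)--(0.8,0);
\draw[blue,line width=2.5pt] (3,0)--(5,0);
\draw[gray,dashed] (-3.6,0) to[out=35,in=145] (0,0);
\draw[gray,dashed] (-3.6,0) to[out=45,in=135] (0.8,0);
\draw[gray,dashed] (0,0) to[out=40,in=140] (4,0);
\fill (0,0) circle (2pt);
\fill (0.8,0) circle (2pt);
\node at (-4.2,-0.25) {$y-r_2$};
\node at (-3,-0.25) {$x-r_1$};
\node at (0,-0.25) {$x$};
\node at (0.8,-0.25) {$y$};
\node at (3,-0.25) {$x+r_1$};
\node at (5,-0.25) {$x+r_2$};
\node at (-3.6,-0.7) {$|I|=w-g$};
\node at (0.4,-0.7) {$|J|=g$};
\node at (4,-0.7) {$|K|=w$};
\end{tikzpicture}
\caption{The three arcs when $g=y-x\le w$. A vertex in $I$ or $K$ would have the
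dashed edges.\label{fig:arcs}}
\end{figure}

\begin{lemma}\label{lem:witness}
If ${\rm VRG}(n,[r_1,r_2])$ is disconnected, then there are vertices $x<y$ for
which one of the following holds:
\begin{enumerate}
\item[(i)] $(x,x+r_2]$ is empty;
\item[(ii)] $y-x<r_1$, and $I\cup J\cup K$ is empty;
\item[(iii)] $y-x<r_1$, $x\ge1-r_2$, and $I\cup J$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
A given vertex satisfies (i) with probability $(1-r_2)^{n-1}$. A given ordered
pair of vertices $x,y$ has $0<y-x<r_1$ with probability at most $r_1$, and has
both this and $x\ge1-r_2$ with probability at most $r_1r_2$. Given $x$ and $y$,
the arcs are fixed and the other $n-2$ vertices are independent and uniform. By
\eqref{eq:length}, the pair therefore satisfies (ii) with probability at most
$r_1(1-2w)^{n-2}$, and (iii) with probability at most $r_1r_2(1-w)^{n-2}$. Sum
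over all vertices and all ordered pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Order the vertices as numbers in $[0,1)$, and let $\mathcal C$ be the component
of the largest one. Let $x$ be the largest vertex outside $\mathcal C$, and let
$y$ be the next vertex after $x$. All vertices larger than $x$ belong to
$\mathcal C$, so \emph{no path joins $x$ to a larger vertex}.

In particular $y-x\notin[r_1,r_2]$. If $y-x>r_2$, then (i) holds. Suppose that
$y-x<r_1$. The arc $J$ is empty by the choice of $y$. The arc $I$ is empty
because every $z\in I$ has $r_1\le x-z<y-z\le r_2$, so a vertex there would be
adjacent to both $x$ and $y$. If $x\ge1-r_2$, this gives (iii). Otherwise
$K\subset(x,1)$, and a vertex in $K$ would be a larger neighbor of $x$. So $K$
is empty as well, and (ii) holds.
\end{proof}

\subsection{Necessary condition for connectivity}

We state the second moment estimate so that it applies on spheres too. Here
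\emph{measure} means the uniform probability measure.

\begin{lemma}\label{lem:second}
Take $n$ independent uniform vertices on a circle or a sphere. Assign to each
point $x$, measurably, a set $S_x$ of points within distance $r$ of $x$. Suppose
that all the sets $S_x$ have the same measure $s=(c+o(1))\frac{\log n}{n}$, with
a constant $c<1$, and that balls of radius $2r$ have measure
$O(\frac{\log n}{n})$. Then with high probability at least two vertices $x$ have
no other vertex in $S_x$.
\end{lemma}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:second} with $r=r_2$. If $a-b<1/2$, let $S_x$ be the set of
points whose distance from $x$ lies in $[r_1,r_2]$. Then $c=2(a-b)<1$, and we
get an isolated vertex. If $a<1$, let $S_x=(x,x+r_2]$ modulo $1$. Then $c=a$,
and we get two gaps longer than $r_2$ between cyclically consecutive vertices.
They split the vertices into two nonempty groups with no edge between them.
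\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $Z$ count these vertices. Put $m=\avg Z=n(1-s)^{n-1}=n^{1-c+o(1)}$ and
$q=(1-s)^{n-2}=(1+o(1))m/n$. Given the positions of two vertices $x,y$, the
probability that both are counted is at most $q$. If they are more than $2r$
apart, then $S_x$ and $S_y$ are disjoint, and it is at most
$(1-2s)^{n-2}\le q^2$. Hence
\[
\avg Z^2\le m+n^2\Big(O\Big(\frac{\log n}{n}\Big)q+q^2\Big)
=O(m\log n)+(1+o(1))m^2=(1+o(1))m^2 .
\]
By Chebyshev's inequality, $Z\ge m/2\ge2$ with high probability.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\begin{remark}\normalfont
The recovery algorithm of \cite{gmps} also relies on a variant in which all
distances up to $\frac{c\log n}{n}$ give edges as well, where $0<c<b<a$. That
graph is connected with high probability if $a-b+c>1$, by the proof of
Theorem~\ref{thm:bound}. Indeed $a>1$, and the vertices $x,y$ in (ii) are
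nonadjacent, so now $|J\cup K|\ge(c+a-b)\frac{\log n}{n}$.
\end{remark}

\section{Connectivity in Higher Dimensions: Proof of Theorem~\ref{thm:rag}}
\label{sec:rag}

Rescale the sphere to radius $\rho=(n/\log n)^{1/t}$ and call it $\Sigma$. The
neighbors of a vertex $x$ are then the other vertices in the annulus
$N(x)=\{z\in\Sigma:b\le\|z-x\|\le a\}$. Write $B(p,r)$ for the cap
$\{z\in\Sigma:\|z-p\|\le r\}$, and put $\psi=\psi(t)$ and
$\gamma=(a^t-b^t)/\psi$. All diameters are Euclidean.

Define the \emph{mass} of a region to be its uniform measure times $n/\log n$.
For constant $v$, a region of mass at least $v+o(1)$ is missed by $n-O(1)$
independent uniform points with probability at most $n^{-v+o(1)}$.

Since $\rho\to\infty$, projecting a cap of fixed radius onto the tangent space
at its center changes distances and areas by factors $1+o(1)$. Hence $B(p,r)$
has mass $r^t/\psi+o(1)$ for fixed $r$, and $N(x)$ has mass $\gamma+o(1)$. For
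fixed $\delta>0$, any subset of a cap of fixed radius is covered by $O(1)$ caps
of radius $\delta$ centered in that subset: take a maximal $\delta$-separated
set of centers. In the same way, $O(n)$ caps of radius $\delta$ cover $\Sigma$.

The first lemma excludes small components, and the second merges large ones.

\begin{lemma}\label{lem:small}
If $\gamma>1$ and $R$ is fixed, then with high probability every component has
diameter greater than $R$.
\end{lemma}

\begin{lemma}\label{lem:merge}
If $a>b$ and $D\ge4a$ is fixed, then there is a constant $R$ with the following
property. With high probability, for every vertex $x$, at most one component of
diameter greater than $R$ meets $B(x,D)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rag}]
If $\gamma<1$, then Lemma~\ref{lem:second} with $S_x=N(x)$ gives an isolated
vertex. Let $\gamma>1$, and fix $D\ge4a$ with $(D/4)^t>\psi$. By
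Lemmas~\ref{lem:small} and~\ref{lem:merge}, with high probability any two
vertices within distance $D$ lie in the same component. Cover $\Sigma$ by $O(n)$
caps of radius $D/4$. Each is empty with probability $o(1/n)$, so with high
probability none is. Vertices in the same cap, or in two intersecting caps, are
within distance $D$. As $\Sigma$ is connected, any two caps are linked by a
chain of intersecting caps. So the graph is connected.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

The expected number of isolated vertices is at most $n^{1-\gamma+o(1)}=o(1)$. In
any other component of diameter at most $R$, choose vertices $x\ne y$ that
realize the diameter. Put $e=(x-y)/\|x-y\|$ and
\[
H_x=\{z\in N(x):\langle z-x,e\rangle>0\},\qquad
H_y=\{z\in N(y):\langle z-y,e\rangle<0\}.
\]
These sets are disjoint, because $\langle y,e\rangle<\langle x,e\rangle$. A
vertex $z\in H_x$ would belong to the component and satisfy
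$\|z-y\|\ge\langle z-y,e\rangle>\|x-y\|$. So $H_x$ is empty, and likewise $H_y$.

The component of $e$ normal to $\Sigma$ at $x$ has length
$\|x-y\|/(2\rho)\le R/(2\rho)=o(1)$. The projection of $H_x$ onto the tangent
space at $x$ therefore differs from half of a flat annulus with radii $b,a$ by a
set of area $o(1)$, uniformly in $x$ and $y$. The same holds at $y$, so
$H_x\cup H_y$ has mass $\gamma+o(1)$. Two given vertices are within distance $R$
with probability $O(\frac{\log n}{n})$. Hence the expected number of pairs
within distance $R$ for which $H_x\cup H_y$ is empty is at most
$n^2\cdot O(\frac{\log n}{n})\cdot n^{-\gamma+o(1)}=o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:merge}}

Put $\epsilon=(a-b)/6$, fix an integer $k$ with $k(\epsilon/2)^t>\psi$, and let
$R=2(kD+a)$. Around a vertex $x$ define, for $1\le j\le k$, the shells
\begin{align*}
T_j&=\{p\in\Sigma: jD\le\|p-x\|\le jD+a\},\\
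T_j^+&=\{p\in\Sigma: jD-a\le\|p-x\|\le jD+2a\}.
\end{align*}
A component of diameter greater than $R$ is not contained in $B(x,kD+a)$. If it
meets $B(x,D)$, then it has a vertex in every $T_j$, since edges have length at
most $a$. So it suffices to find, for each $x$, one shell $T_j$ whose vertices
all lie in a single component.

Call $j$ \emph{good} if every point of $T_j^+$ is within distance $\epsilon$ of
a vertex. Condition on $x$, and cover each $T_j^+$ by $O(1)$ caps of radius
$\epsilon/2$ centered in it. If $j$ is not good, then one of its caps is empty.
Caps that belong to different $j$ are disjoint, because $D-3a>\epsilon$. There
are $O(1)$ ways to choose one cap for each $j$, so the probability that no $j$
is good is at most $n^{-k(\epsilon/2)^t/\psi+o(1)}=o(1/n)$. Thus with high
probability every vertex has a good $j$.

Let $j$ be good and let $p\in T_j$. Choose $p'\in\Sigma$ with
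$\|p'-p\|=(a+b)/2$. Then $p'\in T_j^+$, so some vertex $z$ is within $\epsilon$
of $p'$. Since $3\epsilon=(a-b)/2$, the triangle inequality gives
$B(p,2\epsilon)\subset N(z)$. The vertices in $B(p,2\epsilon)$, of which there
is at least one, therefore lie in a single component $\mathcal C(p)$. If
$q\in T_j$ and $\|p-q\|\le\epsilon$, then a vertex in $B(p,\epsilon)$ also lies
in $B(q,2\epsilon)$, so $\mathcal C(p)=\mathcal C(q)$. For large $n$ the shell
$T_j$ is homeomorphic to $S^{t-1}\times[0,1]$, which is connected because
$t\ge2$. Hence $\mathcal C(p)$ is the same for all $p\in T_j$, and this
component contains every vertex of $T_j$. \qed

\end{document}
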